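\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}[subsection]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thrm]{Remark}
\newtheorem{exm}[thrm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Barcodes and eigenfunctions in higher dimensions]{Persistence barcodes and Laplace eigenfunctions in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I.~Polterovich, L.~Polterovich and Stojisavljevi\'c bounded the weighted length of the barcode of a linear combination of Laplace eigenfunctions on a surface, and conjectured an analogous bound in every dimension $n$. We show that the conjecture is true for $n=3$ and false on every compact manifold of dimension $n\ge4$, where we find its sharp replacement. We also bound the unweighted length of the barcode of an arbitrary function by its $W^{n,1}$-norm. The number of derivatives cannot be lowered.
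\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Laplace-Beltrami eigenfunctions}
Let $(M,g)$ be a compact connected Riemannian manifold of dimension $n$, with smooth or empty boundary, and let $\Delta\ge0$ be its Laplacian with the Dirichlet condition. All functions on $M$ are assumed to vanish on $\partial M$. We write $\E_\lambda$ for the set of linear combinations of eigenfunctions with eigenvalues at most $\lambda$ which have unit $L^2$-norm.

A function $f\in\E_\lambda$ should oscillate about as much as a polynomial of degree $\sqrt\lambda$. One way to make this precise is to average the topological complexity of its level sets over the level. Such averages were estimated through uniform norms of derivatives by Kronrod, Vitushkin, Ivanov and Yomdin, see \cite{Y85} and the references there. On surfaces, L.~Polterovich and Sodin \cite{PS} obtained a weighted estimate through $L^2$-norms. It led to the main theorem of \cite{PPS}, which bounds the length $\Phi_u(f)$ of the barcode of $f$ measured with a weight $u$. Conjecture 1.4.8 of \cite{PPS} proposes an extension to all dimensions:
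\begin{equation}\label{conj}
\Phi_u(f)\le\kappa_g(\lambda+1)^{n/2}\|u\circ f\|_{L^2}
\quad\text{for all } f\in\E_\lambda,\ 0\le u\in C(\R).
\end{equation}
Here and below $\kappa_g$ stands for constants depending only on $(M,g)$.

The closest later work is that of Buhovsky, Payette, I.~Polterovich, L.~Polterovich, Shelukhin and Stojisavljevi\'c \cite{BP}. For $kp>n$ they bound the number of finite bars of $|f|$ longer than $\delta$ by
\begin{equation}\label{weak}
C\delta^{-n/k}\|f\|_{W^{k,p}}^{n/k},
\end{equation}
and they deduce the unweighted case of \eqref{conj}. Two questions remain. The first concerns general weights. The second is whether the length of the barcode is controlled by exactly $n$ derivatives, as it is on surfaces; note that \eqref{weak} is integrable at $\delta=0$ only for $k>n$. We answer both.

\subsection{Barcodes and the functionals $\Phi_u$}
Fix a coefficient field. The barcode of $f\in C(M)$ is the multiset of intervals associated with the persistence module $t\mapsto H_*(\{f<t\})$, see \cite{CSGO}. It is at most countable. Let $\mathcal B'(f)$ consist of its finite bars in all degrees. For $0\le u\in C(\R)$ put
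\[
\Phi_u(f)=\int_{\min f}^{m(f)}u(t)\,dt+\sum_{I\in\mathcal B'(f)}\int_Iu(t)\,dt,
\]
where $m(f)=\max f$ if $M$ is closed and $m(f)=0$ otherwise. By the stability theorem, this agrees with the definition through Morse approximations in \cite{PPS}.

For smooth $f$ we estimate a larger quantity. Let $b(X)$ be the sum of the Betti numbers of $X$, and set
\[
\I_u(f)=\int_\R u(t)\,b(f^{-1}(t))\,dt .
\]
This is a higher-dimensional version of the generalized Banach indicatrix of \cite{PS}. We also need the Lorentz norm $\|w\|_{L^{q,1}}=\int_0^\infty|\{|w|>s\}|^{1/q}ds$, where $|\cdot|$ denotes volume. On a space of finite measure it is dominated by the $L^{\tilde q}$-norm for each $\tilde q>q$.

\subsection{Main results}

\begin{thrm}\label{main}
Let $f\in\E_\lambda$ and $0\le u\in C(\R)$. Then
\[
\Phi_u(f)\le\I_u(f)\le\kappa_g(\lambda+1)^{n/2}\cdot
\begin{cases}
\|u\circ f\|_{L^2}&\text{if } n=3,\\
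\|u\circ f\|_{L^{n/2,1}}&\text{if } n\ge4.
\end{cases}
\]
\end{thrm}

The power of $\lambda$ is attained on flat tori \cite[Section 4.3]{PPS}. The norms are sharp on every manifold, in the following sense.

\begin{prop}\label{sharp}
Let $n\ge3$ and $1\le q\le\infty$. The inequality
\[
\Phi_u(f)\le\kappa_{g,q}(\lambda+1)^{n/2}\|u\circ f\|_{L^q}
\]
holds for all $\lambda$, $f\in\E_\lambda$ and $0\le u\in C(\R)$ if and only if $q\ge2$ and $q>n/2$. Moreover, there are $\lambda$, $f\in\E_\lambda$ and $c,s_0>0$ such that $\Phi_u(f)\ge c\|u\circ f\|_{L^{n/2,1}}$ for every non-increasing $u$ vanishing on $[\min f+s_0,\infty)$.
\end{prop}

\begin{cor}
Conjecture \eqref{conj} holds on $(M,g)$ if and only if $\dim M\le3$.
\end{cor}

For $n\le2$ see \cite{PPS} and Remark \ref{low}. Our second result has no spectral hypothesis.

\begin{thrm}\label{endpoint}
Let $n\ge2$. Every smooth function $f$ on $M$ satisfies
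\[
\Phi_1(f)\le\I_1(f)\le\kappa_g\|f\|_{W^{n,1}}.
\]
\end{thrm}

On a closed manifold the bound on $\Phi_1$ extends to all $f\in W^{n,1}(M)$, since $W^{n,1}\subset C(M)$ and $\Phi_1$ is lower semi-continuous in the uniform norm. It gives $\Phi_1(f)\le\kappa_g(\lambda+1)^{n/2}$ as soon as $\|f\|_{L^2}=1$ and $\|\Delta^{n/2}f\|_{L^2}\le\lambda^{n/2}$. For $n=2$ this is the class of functions treated in \cite{PPS}. Theorem \ref{endpoint} is also a quantitative counterpart of a result of Bourgain, Korobkov and Kristensen \cite{BKK}, by which almost every level set of a function in $W^{n,1}(\R^n)$ is a finite union of closed $C^1$ hypersurfaces.

\begin{exm}
On $\mathbb T^n=\R^n/(2\pi\Z)^n$ the functions $N^{1-n}\sum_i\sin Nx_i$ are bounded in $C^{n-1}$, while $\Phi_1$ grows like $N$ by \cite[Section 4.3]{PPS}. Thus, for integer $k$ and $1\le p\le\infty$, the $W^{k,p}$-norm controls $\Phi_1$ exactly when $k\ge n$.
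\end{exm}

\begin{exm}
One might hope to merge the two theorems into an inequality $\Phi_u(f)\le C\|f\|_{W^{n,p}}\|u\circ f\|_{L^{p'}}$, where $1/p+1/p'=1$. For $n\ge3$ this fails for every $p>1$. Take a bump function $0\le\chi\le1$ with $\chi(0)=1$, put $\eps=N^{1/p-n}$, and consider on $\mathbb T^n$, with $|x_1|\le\pi$,
\[
f=1-\cos x_1+\eps\chi(Nx_1)\sum_{i\ge2}\cos Nx_i .
\]
These functions are bounded in $W^{n,p}$. For $(1-n)\eps<t<(3-n)\eps$ the set $\{f<t\}$ has at least $N^{n-1}$ components. Let $0\le u\le1$ equal $1$ for $t\le0$ and $0$ for $t\ge\eps$. Then $\Phi_u(f)\ge cN^{-1/p'}$, whereas $\|u\circ f\|_{L^{p'}}\le C\eps^{1/(2p')}=o(N^{-1/p'})$.
\end{exm}

\subsection{An application to $C^0$-approximations}
The next statement is in the spirit of \cite[Section 2]{PPS}.

\begin{cor}
Let $M$ be closed, $n\ge2$, and let $l_i$ be the lengths of the finite bars of $f\in C(M)$. If $h$ is smooth and $|f\circ\varphi-h|\le\eps$ for some homeomorphism $\varphi$ of $M$, then $\sum_i(l_i-2\eps)_+\le\kappa_g\|h\|_{W^{n,1}}$.
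\end{cor}

\begin{proof}
By the stability theorem the sum is at most $\Phi_1(h)$.
\end{proof}

\subsection{Ideas of the proofs}
The passage through Betti numbers of level sets was proposed in \cite[Section 3.2]{PPS}. We bound these numbers by the volume of the normal lift of the level set. This extends the method of \cite{PS}, a possibility raised in \cite[Section 1.6]{BP}. For Theorem \ref{main} we use polynomial approximation, as in \cite{Y85,BP}, to treat all levels except those which are unions of small convex spheres. These are handled directly. Theorem \ref{endpoint} is reduced to a multidimensional Rolle inequality, Theorem \ref{rolle}. Its proof approximates a function by polynomials separately on the two sides of suitable hyperplanes. The model for this is Uspenskii's trace theorem for $W^{k,1}$ \cite{U}.

In Euclidean arguments, $C$ and $c$ denote positive constants depending only on the dimension, unless stated otherwise. The smallest singular value of a square matrix $A$ is denoted by $\sigma(A)$. It is a $1$-Lipschitz function of $A$.

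\section{Barcodes and the Banach indicatrix}

\subsection{A curvature bound on the indicatrix}
Let $t\ne0$ be a regular value of $f$ in $(\min f,\max f)$, so that $\Sigma=f^{-1}(t)$ is a non-empty closed hypersurface. The number of finite bars containing $t$ is the dimension of the kernel of $H_*(\{f\le t\})\to H_*(M)$. By the Mayer--Vietoris sequence of $\{f\le t\}$ and $\{f\ge t\}$, this kernel lies in the image of $H_*(\Sigma)$. The image also contains the class of a point, which is not in the kernel. So at most $b(\Sigma)-1$ finite bars contain $t$, and by Sard's theorem
\[
\Phi_u(f)\le\I_u(f).
\]

For a smooth function $f$ on a domain in $\R^n$, let $\varkappa_1,\dots,\varkappa_{n-1}$ be the principal curvatures of its level sets, and put
\[
W_f=\prod_i(1+\varkappa_i^2)^{1/2},\qquad \omega_f=|\nabla f|\,W_f,
\]
with $\omega_f=0$ at critical points. The integral of $W_f$ over a level set is the volume of its normal lift $\{(x,\nabla f(x)/|\nabla f(x)|)\}$.

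Cover $M$ by finitely many compact sets $X_l$, each contained in a chart modelled on $\R^n$ or on $\{x_n\ge0\}$. Using a cut-off and Seeley's extension operator, choose $f_l\in C_c^\infty(\R^n)$ which agrees with $f$ on a fixed neighbourhood of $X_l$ in $M$ and satisfies $\|f_l\|_{W^{j,p}}\le\kappa_{g,j}\|f\|_{W^{j,p}}$ for all $j$ and $p=1,2$.

\begin{lem}\label{curv}
We have $\I_u(f)\le\kappa_g\sum_l\int_{X_l}u(f_l)\,\omega_{f_l}\,dx$.
\end{lem}

\begin{proof}
Fix a smooth embedding $\iota:M\to\R^N$. By the Chern--Lashof theorem \cite{CL}, $b(\Sigma)$ is at most $|S^{N-1}|^{-1}$ times the integral of $|\det A_\xi|$ over the unit normal bundle of $\iota(\Sigma)$. Here $A_\xi$ is the second fundamental form in the direction $\xi$. In a chart, let $\nu$ and $A$ be the Euclidean unit normal and second fundamental form of $\Sigma$. Then
\[
A_\xi=\langle\xi,D\iota\,\nu\rangle A+\langle\xi,D^2\iota\rangle|_{T\Sigma}.
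\]
Hadamard's inequality in an eigenbasis of $A$ gives $|\det A_\xi|\le\kappa_gW_{f_l}$ on $X_l$. The lemma follows from the coarea formula.
\end{proof}

\begin{rem}\label{low}
For $n=2$ we have $\omega_f\le|\nabla f|+|D^2f|$, and \eqref{conj} follows from the Cauchy--Schwarz inequality as in \cite{PS}, whether or not $M$ is orientable. For $n=1$ it follows from $\I_u(f)=\int u(f)|f'|$.
\end{rem}

\subsection{Proof of Theorem \ref{main}}
Write $B_r=B(0,r)$. The following local estimate is proved in Section \ref{sec:local}.

\begin{prop}\label{local}
For $n\ge3$ there is $k=k(n)$ with the following property. Let $\Omega$ be $\R^n$ or $\{x_n\ge0\}$, and let $f\in C^\infty(\overline{B_3})$ vanish on $B_3\cap\partial\Omega$. Then for every Borel set $E\subset\R$,
\[
\int_{B_1\cap\Omega\cap f^{-1}(E)}\omega_f\le C\|f\|_{C^k(B_3)}\,|B_3\cap\Omega\cap f^{-1}(E)|^{2/n}.
\]
\end{prop}

Fix $l$ and put $r=r_0(\lambda+1)^{-1/2}$, where $r_0\le1$ is small in terms of the atlas. Cover $X_l$ by at most $\kappa_gr^{-n}$ balls $B(x_j,r_j)$ whose triples have bounded overlap. We take balls of two kinds: those of radius $r$ centred on the boundary, and those of radius $r/10$ whose triples miss the boundary. Put $D_j=M\cap B(x_j,3r_j)$ and $A_j=\|f_l(x_j+r_j\,\cdot)\|_{C^k(B_3)}$. Elliptic regularity gives $\|f\|_{W^{i,2}}\le\kappa_{g,i}(\lambda+1)^{i/2}$. Hence, by the Sobolev embedding on $B_3$,
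\begin{equation}\label{Aj}
\sum_jA_j^2\le C\sum_{i\le k+n}r^{2i-n}\|D^if_l\|_{L^2}^2\le\kappa_gr^{-n}.
\end{equation}
Dilating a hypersurface by the factor $1/r_j\ge1$ does not decrease the volume of its normal lift. So the coarea formula and Proposition \ref{local} yield
\begin{equation}\label{sum}
\int_{X_l\cap f^{-1}(E)}\omega_{f_l}\le\kappa_g\sum_jA_j\big(r^{-n}|D_j\cap f^{-1}(E)|\big)^{2/n}.
\end{equation}

Let $n=3$. Take $E=\{u>s\}$, integrate in $s$, and use $L^2(B_3)\subset L^{3/2,1}(B_3)$ in each term. With \eqref{Aj} we obtain
\[
\int_{X_l}u(f_l)\,\omega_{f_l}\le\kappa_g\sum_jA_jr^{-3/2}\|u\circ f\|_{L^2(D_j)}\le\kappa_gr^{-3}\|u\circ f\|_{L^2}.
\]
Let $n\ge4$. Then $n/(n-2)\le2$, so $\sum A_j^{n/(n-2)}\le\sum(1+A_j^2)\le\kappa_gr^{-n}$. By H\"older's inequality, \eqref{sum} is at most $\kappa_gr^{-n}|f^{-1}(E)|^{2/n}$. Again take $E=\{u>s\}$ and integrate in $s$. In both cases Lemma \ref{curv} finishes the proof. \qed

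\subsection{Proof of Theorem \ref{endpoint}}
We use the following inequality, proved in Section \ref{sec:rolle}.

\begin{thrm}\label{rolle}
For $d\ge1$ and $G\in C_c^\infty(\R^d;\R^d)$,
\[
\sum_{x:\,G(x)=0}\sigma(DG(x))\le C\|D^{d+1}G\|_{L^1}.
\]
\end{thrm}

Let $F=\nabla f_l$, and let $s_1\ge s_2\ge\dots$ be the singular values of $D(F/|F|)$. The shape operator is a restriction of this differential, so $W_{f_l}\le C\sum_{m=0}^{n-1}s_1\cdots s_m$. By Lemma \ref{curv} it suffices to show that
\begin{equation}\label{sm}
\int_{F\ne0}|F|\,s_1\cdots s_m\le C\|D^mF\|_{L^1},\qquad 0\le m\le n-1.
\end{equation}
This is clear for $m=0,1$. Let $m\ge2$ and $d=m-1$. By symmetry we may integrate only over the set where $|F_n|=\max_i|F_i|>0$. There the map $\psi=(F_1,\dots,F_{n-1})/F_n$ takes values in $[-1,1]^{n-1}$, and the singular values of $D\psi$ are comparable to the $s_i$. If $S$ is a $d\times d$ submatrix of $D\psi$ with the largest $|\det S|$, then
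\[
c\,s_1\cdots s_d\le|\det S|\le Cs_1\cdots s_{d-1}\,\sigma(S).
\]
Since $s_m\le s_d$, we get $s_1\cdots s_m\le C\sum_S|\det S|\,\sigma(S)$, the sum being over all $d\times d$ submatrices.

Fix $S=\partial\psi_I/\partial x_J$ and freeze the variables other than $x_J$. For $y\in[-1,1]^d$ consider $G_y=F_I-yF_n$ as a function of $x_J$. Where $\psi_I=y$, we have $G_y=0$ and $DG_y=F_nS$. The area formula and Theorem \ref{rolle} give
\[
\int|F_n|\,\sigma(S)\,|\det S|\,dx_J\le\int_{[-1,1]^d}\sum_{G_y=0}\sigma(DG_y)\,dy\le C\int_{\R^d}|D^mF|\,dx_J .
\]
Integration in the frozen variables proves \eqref{sm}. \qed

\section{Proof of Proposition \ref{local}}\label{sec:local}

\subsection{Three facts about polynomials}
Let $P$ be a polynomial of degree at most $k$ on $\R^n$. We use two known facts, with constants depending only on $n$ and $k$, see \cite{Y83,YC}.
\begin{itemize}
\item[(P1)] For every $t$, the integral of $W_P$ over $B_2\cap\{P=t,\ \nabla P\ne0\}$ is at most $C$. Indeed, the normal lift is an $(n-1)$-dimensional semialgebraic set of bounded complexity in a fixed ball, and such sets have bounded volume.
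\item[(P2)] (Yomdin's quantitative Sard theorem.) For every $\gamma>0$, the set $P(B_2\cap\{|\nabla P|\le\gamma\})$ is covered by $C$ intervals of length $\gamma$.
\end{itemize}
The third fact is proved in subsection \ref{sub:pair}.

\begin{lem}\label{pair}
Given $d$ and $k$, there are $K$ and $C_0$ such that for every polynomial map $P:\R^d\to\R^d$ of degree at most $k$, any set of more than $K$ points contains points $x\ne y$ with
\[
\sigma(DP(y))\,|x-y|\le C_0|P(x)-P(y)|.
\]
\end{lem}

For the rest of this section put $a=1/(10n^2)$ and $\eps=a/10$, and fix an integer $k\ge2+3n/\eps$. By homogeneity we assume that $|D^if|\le1$ on $B_3$ for $i\le k$. Let
\[
T(t)=\int_{B_1\cap\Omega\cap\{f=t\}}W_f,\qquad V=|B_3\cap\Omega\cap f^{-1}(E)|.
\]
We must show that $\int_ET\le CV^{2/n}$. We may assume that $V>0$ and that $E\subset[-1,1]$ consists of non-zero regular values.

\subsection{Three estimates}

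\begin{lem}\label{high}
For every Borel set $E'\subset\R$ we have $\int_{E'}T\le C|E'|^{1-2\eps}$.
\end{lem}

\begin{proof}
For $\gamma=1,\frac12,\frac14,\dots$ let $S_\gamma=B_1\cap\{\gamma/2<|\nabla f|\le\gamma\}$. Cover $B_1$ by $C\gamma^{-\eps}$ balls $D$ of radius $c_1\gamma^{\eps/n}$, where $c_1=c_1(n)$ is small. On the double of $D$, the Taylor polynomial $P$ of degree $k-1$ satisfies $\|f-P\|_{C^2}\le Cc_1^2\gamma^3$. By (P2), $|f(S_\gamma)|\le C\gamma^{1-\eps}$.

Let $x\in S_\gamma\cap D$ and $f(x)=t$. On $B(x,2c_1\gamma^2)$ the gradient of $f$ stays within $2c_1\gamma^2$ of $\nabla f(x)$. Hence $\{f=t\}$ has area at most $C\gamma^{2n-2}$ in this ball, while $\{P=t\}$ has area at least $c\gamma^{2n-2}$ in $B(x,c_1\gamma^2)$. The shape operator of the level sets of $f$ is $\Pi D^2f\,\Pi/|\nabla f|$, where $\Pi$ projects onto $\nabla f^\perp$. Near $x$ it is $C\gamma^{-2}$-Lipschitz and differs from that of $P$ by at most $C\gamma$. So $W_f$ and $W_P$ are comparable to $W_f(x)$ on these two pieces. Sum over a maximal $2c_1\gamma^2$-separated set of such points $x$ and apply (P1). We find that the integral of $W_f$ over $S_\gamma\cap D\cap\{f=t\}$ is at most $C$. Consequently
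\[
\int_{E'}T\le C\sum_\gamma\gamma^{-\eps}\min(|E'|,\gamma^{1-\eps})\le C|E'|^{1-2\eps}\sum_\gamma\gamma^{\eps-2\eps^2}. \qedhere
\]
\end{proof}

\begin{lem}\label{crit}
The sum of $|\det D^2f|^{1/n}$ over the critical points of $f$ in $B_2$ is at most $C$.
\end{lem}

\begin{proof}
Cover $B_2$ by $C\gamma^{-\eps}$ balls on each of which $\|f-P\|_{C^2}\le c_2\gamma$ for a Taylor polynomial $P$, with $c_2$ small. If $x,y$ are critical points of $f$ in one ball with $\sigma(D^2f)\ge\gamma$, then $\sigma(D^2P(y))\ge\gamma/2$ and $|\nabla P(x)-\nabla P(y)|\le c_2\gamma|x-y|$. By Lemma \ref{pair}, applied to $\nabla P$, each ball contains at most $K$ such points. Since $|\det D^2f|\le\sigma(D^2f)$, the sum is at most $C\sum_\gamma\gamma^{1/n-\eps}$, taken over dyadic $\gamma\le1$.
\end{proof}

Let $v(t)$ be the smaller of the volumes of $\{f<t\}$ and $\{f>t\}$ in $B_2\cap\Omega$. Let $\rho(t)$ be the integral of $|\nabla f|^{-1}$ over $B_3\cap\Omega\cap\{f=t\}$. By the coarea formula, $\int_E\rho\le V$.

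\begin{lem}\label{leray}
For regular $t\ne0$ we have $\rho(t)\ge c\,v(t)^{1-2/n}$.
\end{lem}

\begin{proof}
Assume that $v(t)>0$. Let $\mathcal A$ be the area of $B_2\cap\Omega\cap\{f=t\}$, and let $\gamma$ be the supremum of $|\nabla f|$ on this set. Then $\rho\ge\mathcal A/\gamma$. Near a point of this set where $|\nabla f|\ge\gamma/2$, the level set contains a graph over a disc of radius $c\gamma$, on which $|\nabla f|\le2\gamma$. The graph cannot meet $\partial\Omega$, as $t\ne0$. Hence $\rho\ge c\gamma^{n-2}$. Eliminating $\gamma$ gives $\rho^{n-1}\ge c\mathcal A^{n-2}$. Finally, $\mathcal A\ge cv^{1-1/n}$ by the relative isoperimetric inequality in $B_2\cap\Omega$.
\end{proof}

\subsection{End of the proof}
By Lemma \ref{high} we may assume that $V$ is smaller than any given dimensional constant. Call a set of levels \emph{negligible} if its measure is at most $CV^{2/n+a/3}$. By Lemma \ref{high}, the integral of $T$ over such a set is at most $CV^{2/n}$.

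By Lemma \ref{leray}, the set $\{t\in E:v(t)>V^{1-a}\}$ has measure at most $CV^{2/n+a(1-2/n)}$, so it is negligible. By the symmetry $f\mapsto-f$, it remains to treat the levels $t\le t^*$, where $t^*$ is the largest number with $|B_2\cap\Omega\cap\{f<t^*\}|\le V^{1-a}$.

Suppose that $\Omega$ is a half-space and $t^*>0$. Then $f<t^*$ in a layer of width $t^*$ along $\partial\Omega$, so $t^*\le CV^{1-a}$ and $[0,t^*]$ is negligible. In this case we replace $t^*$ by $0$. Now in all cases the following holds:
\begin{itemize}
\item[$(*)$] A connected subset of $B_2\cap\{f<t^*\}$ which meets $\Omega$ lies in $\Omega$ and has volume at most $V^{1-a}$.
\end{itemize}

Put $\delta=V^{2/n+a}$ and $\eta=V^{(n+3)a}$. Then $\eta\ge\delta^{1/3}$, and $V^{(1-a)/n}=o(\eta^2)$ as $V\to0$. The interval $[t^*-\delta,t^*]$ is negligible. Let $x\in B_1\cap\Omega$ and $f(x)\le t^*-\delta$. We claim that
\begin{equation}\label{convex}
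|\nabla f(x)|\le CV^{(1-a)/n},\qquad D^2f(x)\ge\eta\,\mathrm{Id}.
\end{equation}
The first bound follows from $(*)$, since $f\le f(x)$ on a closed ball of radius $c|\nabla f(x)|$ passing through $x$. If the second fails, let $e$ be a unit eigenvector with eigenvalue less than $\eta$. Consider the vectors $y=y'+se$ with
\[
y'\perp e,\qquad|y'|\le c\sqrt\delta,\qquad|s|\le c\sqrt{\delta/\eta},\qquad\langle\nabla f(x),y\rangle\le0 .
\]
For them $f(x+y)\le f(x)+|y'|^2+\eta s^2+|y|^3<t^*$. They form a convex set of volume at least $c\delta^{n/2}\eta^{-1/2}=cV^{1-3a/2}$, which contradicts $(*)$. This proves \eqref{convex}.

By \eqref{convex}, $D^2f\ge\frac\eta2\mathrm{Id}$ on $B(x,c\eta)$, and $f$ has a local minimum at distance $o(\eta)$ from $x$. Let $x_i$ be the minima obtained in this way, and put $H_i=D^2f(x_i)$. On $D_i=B(x_i,c\eta)$ we have $\frac12H_i\le D^2f\le2H_i$. The convex set $D_i\cap\{f<t^*\}$ lies in $\Omega$ by $(*)$. Applying $(*)$ to the ball of radius $c\sqrt{t^*-f(x_i)}$ about $x_i$, we get $t^*-f(x_i)=o(\eta^4)$. On the other hand, $f\ge f(x_i)+c\eta^3$ on $\partial D_i$. So for $f(x_i)<t<t^*$ the set $D_i\cap\{f=t\}$ is a closed convex hypersurface. The integral of $W_f$ over it is at most the area of its outer parallel hypersurface at distance $1$, hence at most $C$. Therefore
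\begin{equation}\label{spheres}
\int_{E\cap(-\infty,t^*-\delta]}T\le C\sum_i|E_i|,\qquad E_i=E\cap(f(x_i),t^*).
\end{equation}

Use polar coordinates $x_i+sH_i^{-1/2}e$, $|e|=1$, in $D_i$. Along each ray $0<\partial_sf\le2s$, and all values in $E_i$ are attained. If $A_e$ is the set of $s$ where $f\in E_i$, then
\[
|E_i|\le\int_{A_e}2s\,ds\le C\Big(\int_{A_e}s^{n-1}ds\Big)^{2/n}.
\]
Raise this to the power $n/2$ and integrate in $e$. The result is $|E_i|\le C(\det H_i)^{1/n}V^{2/n}$. By Lemma \ref{crit}, \eqref{spheres} is at most $CV^{2/n}$. \qed

\section{Proof of Theorem \ref{rolle}}\label{sec:rolle}

\subsection{Reduction to a family of polynomials}
For $d=1$ the theorem holds because $G'$ vanishes between any two zeros of $G$, and also near infinity. Let $d\ge2$. It suffices to bound the sum over a finite non-empty set $Z$ of non-degenerate zeros.

In this section a \emph{cube} is a half-open dyadic cube which meets $Z$. The side of a cube $Q$ is $\ell_Q$. We write $Q\sim Q'$ if the closures meet and $\ell_Q/\ell_{Q'}\in\{\frac12,1,2\}$. For a polynomial $P$ put $\|P\|_Q=\sup_{3Q}(|P|/\ell_Q+|DP|)$.

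\begin{prop}\label{trace}
Let $h\in C_c^\infty(\R^d)$ satisfy $h=0$ and $Dh\ne0$ on $Z$. There are polynomials $P_Q$ of degree at most $d$ such that
\begin{itemize}
\item[(i)] $P_Q=0$ for all sufficiently large $Q$;
\item[(ii)] $P_Q(x)\to0$ and $DP_Q(x)\to Dh(x)$ as $Q$ shrinks to $x\in Z$;
\item[(iii)] $\sum_{Q\sim Q'}\|P_Q-P_{Q'}\|_Q\le C\|D^{d+1}h\|_{L^1}$.
\end{itemize}
\end{prop}

Let us first deduce the theorem. Apply the proposition to each component of $G$ to obtain polynomial maps $P_Q$. Put
\[
c_Q=\sum_{Q'\sim Q}\|P_Q-P_{Q'}\|_Q,\qquad\tilde c_Q=\sum_{R\subset Q}\frac{\ell_R}{\ell_Q}c_R .
\]
Then $\sum\tilde c_Q\le2\sum c_Q\le C\|D^{d+1}G\|_{L^1}$. By (ii) and telescoping, for $y\in Z\cap Q$,
\begin{equation}\label{tele}
|P_Q(y)|\le\sum_{y\in R\subset Q}\ell_Rc_R,\qquad|DP_Q(y)-DG(y)|\le\sum_{y\in R\subset Q}c_R .
\end{equation}

We now remove points of $Z$, going from small cubes to large ones. If $Q$ contains just one point of $Z$, this point is \emph{present} at $Q$. Otherwise, the points present at $Q$ are those which were present and not removed at its children. While more than $K$ of them remain, choose $x\ne y$ among the remaining ones by Lemma \ref{pair} for $P_Q$, and remove $y$. At most $2^dK$ points are present at any cube.

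If $y$ is never removed, then (i) and \eqref{tele} give $\sigma(DG(y))\le\sum_{R\ni y}c_R$. Suppose that $y$ is removed at $Q$, with partner $x$. Let $\ell\le\ell_Q$ be the power of $2$ with $\ell/2\le|x-y|_\infty<\ell$. Let $Q_x\sim Q_y$ be the cubes of side $\ell$ containing $x$ and $y$. Write
\begin{align*}
P_Q(x)-P_Q(y)={}&\big[(P_Q-P_{Q_y})(x)-(P_Q-P_{Q_y})(y)\big]\\
&+(P_{Q_y}-P_{Q_x})(x)+P_{Q_x}(x)-P_{Q_y}(y).
\end{align*}
Since $[x,y]\subset3Q_y$, the bracket is at most $|x-y|\sum_{Q_y\subset R\subset Q}c_R$ in norm. The next term is at most $\ell c_{Q_y}$, and the last two are estimated by \eqref{tele}. By the choice of $x$ and $y$, and by \eqref{tele} again,
\[
\sigma(DG(y))\le C\sum_{y\in R\subset Q}c_R+C\tilde c_{Q_x}.
\]
Now sum over $y$. A term $c_R$ occurs only if $y$ is present at $R$, hence at most $2^dK$ times. A term $\tilde c_S$ occurs only if $y$ is present at a cube of the same size whose closure meets that of $S$, hence at most $6^dK$ times. Theorem \ref{rolle} follows.

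\subsection{Two summation lemmas}
The following lemmas are proved in Section \ref{sec:misc}. The first is close to Weigt's estimate for cubes of low density \cite[Proposition 2.5]{W}. Fix any $r_0>0$.

\begin{lem}\label{quantile}
For $w\in C_c^\infty(\R^d)$, let $w_r(x)$ be the least $t$ such that $w>t$ on at most a quarter of $B(x,r)$. Then
\[
\sum_{r\in2^\Z r_0}\frac1r\int(w-w_r)_+\le4\|Dw\|_{L^1}.
\]
\end{lem}

\begin{lem}\label{oned}
Let $\phi\in C_c^\infty(\R)$, $A\ge1$ and $J(s,r)=\sum_{i<d}r^{i-d}|\phi^{(i)}(s)|$. Let $(s_j,r_j)\in\R\times2^\Z r_0$ be a finite family with the following properties.
\begin{itemize}
\item Each $s_j$ is a zero of one of $\phi,\dots,\phi^{(d-1)}$.
\item $J(s_j,r_j)\le A\max_{|s-s_j|\le Ar_j}|\phi^{(d)}(s)|$.
\item Each interval of length $r$ contains $s_j$ for at most $A$ indices with $r_j=r$.
\end{itemize}
Then $\sum_jJ(s_j,r_j)\le C(d,A)\|\phi^{(d+1)}\|_{L^1}$.
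\end{lem}

\subsection{Cubes on which $h$ is close to a polynomial}
For each cube $Q$ choose $x_Q\in Z\cap Q$, and put
\[
r=r_Q=100\diam Q,\qquad B_Q=B(x_Q,2r),\qquad\tau_Q=r^{-2d}\int_{B_Q}|h| .
\]
Let $\Lambda$ be a large integer. Call $Q$ \emph{polynomial} if
\[
r^d\int_{B_Q}|D^dh|<\Lambda^{-1}\int_{B_Q}|h|.
\]
Since $h$ has compact support, sufficiently large cubes are not polynomial. Since $d\ge2$ and $Dh\ne0$ on $Z$, sufficiently small cubes are.

For a point $z$, a unit vector $e$ and integers $0\le i<d$, $1\le b\le\Lambda$, let
\[
\rho_{i,b}(z,e)=\inf\big\{|s|:\ |D^ih(z+se)-D^ih(z)|\ge|D^ih(z)|/b\big\}.
\]
Say that $(z,e)$ is \emph{$r$-active} if one of these numbers lies in $[r/\Lambda,r]$. A given pair is active for at most $d\Lambda(1+\log_2\Lambda)$ of the dyadic scales $r$.

Given a unit vector $v_Q$, set
\[
U_Q^\pm=\{y\in B(x_Q,r):\ \pm\langle y-x_Q,v_Q\rangle>r/10\},
\]
and let $\tilde U_Q^\pm$ be the $r/20$-neighbourhoods of these convex sets. For a pair of points $(x,y)$ we always write $e=(y-x)/|y-x|$. Let $dL$ be the motion-invariant measure on lines. Recall the Blaschke--Petkantschin formula $dx\,dy=c|s-s'|^{d-1}ds\,ds'\,dL$, where $s,s'$ are the positions of $x,y$ on the line $L$ joining them. Finally, put $\theta=120^{-d}/4$.

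\begin{lem}\label{compact}
There is $\Lambda=\Lambda(d)$ such that for each polynomial cube $Q$ one can choose $v_Q$ and $\delta\in[1/\Lambda,1]$ with the following properties.
\begin{itemize}
\item[(a)] For either sign, and for all $(x,y)\in\tilde U_Q^\pm\times\tilde U_Q^\pm$ outside a set of relative measure at most $\theta^2/2$, the pair $(z,e)$ is $r$-active for every $z\in[x,y]$.
\item[(b)] For all $(x,y)\in B(x_Q,\delta r)\times B(x_Q,6r)$ outside a set of relative measure at most $\theta/4$, the line through $x$ and $y$ contains a point $z\in B(x_Q,r)$ such that $\partial_e^ih(z)=0$ for some $i<d$, and
\[
\tau_Q/\Lambda\le\sum_{i<d}r^{i-d}|\partial_e^ih(z)|\le\Lambda\tau_Q .
\]
\end{itemize}
\end{lem}

\begin{proof}
Normalize so that $x_Q=0$, $r=1$ and $\tau_Q=1$. Suppose that for every $m$ the assertion with $\Lambda=m$ fails for some function $h_m$. Then $h_m(0)=0$, $\int_{B_2}|h_m|=1$ and $\int_{B_2}|D^dh_m|<1/m$. By the Poincar\'e inequality, a subsequence converges in $W^{d,1}(B_2)$ to a polynomial $p\ne0$ of degree $k<d$. Since $W^{d,1}(B_2)\subset C(\overline{B_2})$, we have $p(0)=0$, and so $k\ge1$. Pass to a further subsequence with $\sum\|h_m-p\|_{W^{d,1}}<\infty$. Then for almost every line $L$, and hence for the line through almost every pair $(x,y)$,
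\begin{equation}\label{lines}
D^ih_m\to D^ip\quad\text{uniformly on }L\cap B_2\text{ for all }i<d.
\end{equation}
We show that (a) and (b) hold for large $m$, which is a contradiction.

(a) Let $Y$ be the set where $D^ip=0$ for all $i<k$. We claim that $Y$ lies in a hyperplane through $0$. Indeed, $Y$ lies in the proper affine subspace $Y'=\{D^{k-1}p=0\}$, so the claim is clear unless $Y\ne\emptyset$ and $Y'$ is a hyperplane. In that case $p$ is homogeneous about a point of $Y$, and $D^kp$ annihilates the directions parallel to $Y'$. Thus $p$ is a multiple of the $k$-th power of an affine function defining $Y'$, and $p(0)=0$ gives $0\in Y'$. This proves the claim. Let $v_Q$ be normal to such a hyperplane.

By compactness there is $c_p>0$ such that each $z\in\tilde U_Q^\pm$ admits $i<k$ with $|D^ip(z)|\ge c_p$. Fix $e$ with $\partial_e^kp\ne0$; almost every $e$ qualifies. Then $s\mapsto D^ip(z+se)$ is a polynomial of degree $k-i\ge1$. Its coefficients are bounded, and the leading one does not depend on $z$. So there are an integer $b$ and $s_0>0$, depending only on $p$ and $e$, such that the ratio
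\[
|D^ip(z+se)-D^ip(z)|\,/\,|D^ip(z)|
\]
exceeds $2/b$ for some $|s|\le1/2$ and is less than $1/(2b)$ for all $|s|\le s_0$. By \eqref{lines}, for almost every pair $(x,y)$ and all large $m$, the function $h_m$ has $\rho_{i,b}(z,e)\in[s_0,1/2]$ simultaneously for all $z\in[x,y]$, with $i=i(z)$. Hence the measure of the exceptional pairs tends to $0$.

(b) Let $j$ be the order of vanishing of $p$ at $0$, so that $1\le j<d$. Call $(x,y)$ admissible if its line contains a point of $B_1$ where $\partial_e^{j-1}p=0$ and $\partial_e^jp\ne0$. This is an open condition, and it holds for $x=0$ and almost every $y$. Choose $\delta\le1$ so that the other pairs have relative measure less than $\theta/8$ in $B_\delta\times B_6$. For an admissible pair satisfying \eqref{lines}, the function $\partial_e^{j-1}h_m$ has zeros $z_m$ on the line which converge to that point. The sum $\sum_{i<d}|\partial_e^ih_m(z_m)|$ has a finite positive limit. So (b) holds for large $m$.
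\end{proof}

\subsection{Proof of Proposition \ref{trace}}
Fix $\Lambda$ as in Lemma \ref{compact}. For a polynomial cube $Q$, let $P_Q^\pm$ be the orthogonal projection of $h$ in $L^2(U_Q^\pm)$ onto the polynomials of degree at most $d$, and put
\[
P_Q=\tfrac12(P_Q^++P_Q^-).
\]
For all other cubes put $P_Q=0$. Property (i) is clear, and (ii) follows from Taylor's formula. We prove (iii) in three steps.

\medskip\noindent
\textbf{Step 1: two summable quantities.} Let $w$ range over the functions $\pm\partial^\mu h$ with $|\mu|=d$, and put
\begin{align*}
\alpha(Q)&=\sum_w\frac1r\int_{B(x_Q,5r)}(w-w_{r/20})_+,\\
\beta(Q)&=\int_{B_Q}\int_{S^{d-1}}|D^{d+1}h(z)|\,\mathbf 1\{(z,e)\text{ is $r$-active}\}\,de\,dz .
\end{align*}
At each scale the balls have bounded overlap. By Lemma \ref{quantile} and the bound on the number of active scales,
\begin{equation}\label{ab}
\sum_Q\big(\alpha(Q)+\beta(Q)\big)\le C\|D^{d+1}h\|_{L^1}.
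\end{equation}

For an open set $\tilde U\subset B(x_Q,6r)$, let $t(w,\tilde U)$ be the least $t$ with $|\tilde U\cap\{w>t\}|\le\theta|\tilde U|$. Then $w\ge t(w,\tilde U)$ on a subset of $\tilde U$ of relative measure at least $\theta$. By the choice of $\theta$, we have $w_{r/20}(x)\le t(w,\tilde U)$ whenever $B(x,r/20)\subset\tilde U$. So if $\tilde U$ contains the $r/20$-neighbourhood of a set $U\subset B(x_Q,5r)$, then
\begin{equation}\label{tail}
\int_U\big(w-t(w,\tilde U)\big)_+\le r\alpha(Q).
\end{equation}

\medskip\noindent
\textbf{Step 2: pairs of polynomial cubes.} Let $Q$ be polynomial, $U=U_Q^\pm$ and $\tilde U=\tilde U_Q^\pm$. Put $t_+=t(w,\tilde U)$ and $t_-=-t(-w,\tilde U)\le t_+$. The pairs $(x,y)\in\tilde U^2$ with $w(y)-w(x)\ge t_+-t_-$ have relative measure at least $\theta^2$. Those which also satisfy the conclusion of Lemma \ref{compact}(a) form a set $\Gamma$ of relative measure at least $\theta^2/2$. Hence
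\[
t_+-t_-\le Cr^{-2d}\iint_\Gamma\int_{[x,y]}|Dw|\le Cr^{1-d}\beta(Q).
\]
For the last inequality write $y=x+\varrho e$ and $z=x+se$ with $0\le s\le\varrho\le3r$, so that $dx\,dy\,ds=\varrho^{d-1}d\varrho\,ds\,de\,dz$. Together with \eqref{tail} for $\pm w$, this gives $\int_U|w-t_+|\le Cr(\alpha(Q)+\beta(Q))$. The Poincar\'e inequality on $U$, whose shape is fixed, and the $L^1$-boundedness of the projection now yield
\begin{equation}\label{onesided}
\int_{U_Q^\pm}|h-P_Q^\pm|\le Cr^{d+1}\big(\alpha(Q)+\beta(Q)\big).
\end{equation}

Let $Q\sim Q'$ be polynomial, with $r=r_Q\le r_{Q'}$. Then $|x_Q-x_{Q'}|\le0.03r$. Changing the sign of $v_{Q'}$ does not affect $P_{Q'}$, so assume that $\langle v_Q,v_{Q'}\rangle\ge0$. Let $v$ be the unit vector along $v_Q+v_{Q'}$; its inner product with each of $v_Q$, $v_{Q'}$ is at least $1/\sqrt2$. The ball $B(x_Q\pm0.7rv,\,0.1r)$ therefore lies in $U_Q^\pm\cap U_{Q'}^\pm$. By \eqref{onesided} and the equivalence of norms on polynomials,
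\[
\|P_Q-P_{Q'}\|_Q+\|P_Q-P_{Q'}\|_{Q'}\le C\big(\alpha(Q)+\beta(Q)+\alpha(Q')+\beta(Q')\big).
\]
By \eqref{ab}, these pairs contribute at most $C\|D^{d+1}h\|_{L^1}$ to (iii).

\medskip\noindent
\textbf{Step 3: the remaining pairs.} Let $\mathcal S$ be the finite set of polynomial cubes $Q$ having a non-polynomial $Q'\sim Q$. For such a pair $P_{Q'}=0$ and $\|P_Q\|_Q+\|P_Q\|_{Q'}\le C\tau_Qr_Q^{d-1}$. So it remains to prove
\begin{equation}\label{border}
\sum_{Q\in\mathcal S}\tau_Qr_Q^{d-1}\le C\|D^{d+1}h\|_{L^1}.
\end{equation}
The ball $B^*=B(x_Q,5r)$ contains $B_Q$ and $B_{Q'}$. By the Poincar\'e inequality, and since $Q'$ is not polynomial,
\[
\int_{B^*}|h|\le C\int_{B_{Q'}}|h|+Cr^d\int_{B^*}|D^dh|\le Cr^d\int_{B^*}|D^dh| .
\]
With \eqref{tail} this gives $\tau_Q\le C\max_wt(w,B(x_Q,6r))+Cr^{1-d}\alpha(Q)$. The cubes for which the second term is the larger one are handled by \eqref{ab}. Let $\mathcal S'$ consist of the others. For $Q\in\mathcal S'$ we have $|D^dh(y)|\ge c\tau_Q$ on a subset of $B(x_Q,6r)$ of relative measure at least $\theta$.

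Fix such a point $y$. The polynomial $x\mapsto D^dh(y)[y-x,\dots,y-x]$ has supremum at least $cr^d\tau_Q$ in absolute value on $B(x_Q,\delta r)$, as is seen from its terms of top degree. A polynomial of bounded degree is comparable to its supremum on at least half of a ball. So $|\partial_e^dh(y)|\ge c\tau_Q$ for at least half of the points $x\in B(x_Q,\delta r)$. Discarding the exceptional pairs of Lemma \ref{compact}(b), we keep a set of pairs of relative measure at least $\theta/4$. By the Blaschke--Petkantschin formula, their lines form a set $\mathcal L_Q$ of measure at least $cr^{d-1}$.

Now fix a line $L$ and put $\phi=h|_L$. Each $Q\in\mathcal S'$ with $L\in\mathcal L_Q$ supplies a point $z\in L$ as in Lemma \ref{compact}(b), and a point $y\in L$ with $|y-z|\le7r_Q$ and $|\phi^{(d)}(y)|\ge c\tau_Q$. The pairs $(z,r_Q)$ satisfy the hypotheses of Lemma \ref{oned} with $A=A(d)$. Hence the sum of $\tau_Q$ over these cubes is at most $C\int_L|D^{d+1}h|$. Integrating over all lines, we get
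\[
\sum_{Q\in\mathcal S'}\tau_Qr_Q^{d-1}\le C\int\Big(\int_L|D^{d+1}h|\Big)dL=C\|D^{d+1}h\|_{L^1}.
\]
This proves \eqref{border} and the proposition. \qed

\section{Miscellaneous proofs}\label{sec:misc}

\subsection{Proof of Lemma \ref{pair}}\label{sub:pair}
Here constants depend on $d$ and $k$, but not on $C_0$. We use the standard uniform properties of semialgebraic sets \cite{D}: projections and choice functions can be taken of bounded complexity, and a function of one variable of bounded complexity is $C^1$ and monotone on the intervals between boundedly many points.

Fix a point $x$, and translate so that $x=0$ and $P(0)=0$. Put
\[
Y=\{y:\ C_0|P(y)|<\sigma(DP(y))|y|\},\qquad\Xi_x=\{|y|:\ y\in Y\}.
\]
The set $\Xi_x$ is a union of at most $K_0=K_0(d,k)$ intervals and points. We claim that for large $C_0$ it contains no interval $[t,2t]$.

Otherwise, rescale so that $t=1$. Choose a semialgebraic curve $y(s)\in Y$ of bounded complexity with $|y(s)|=s$ for $1\le s\le2$, and let $q=P\circ y$. There is a closed interval $I$ with $|I|\ge c$ on which $y$ is $C^1$, and each component $q_j$ is monotone and satisfies a non-trivial polynomial equation $\sum_ia_i(s)q_j^i=0$ of bounded degree. Shrink $I$ by a bounded factor so that it lies at distance at least $|I|$ from all complex roots of the non-zero $a_i$. Then each $|a_i|$ is constant on $I$ up to a bounded factor. Wherever $q_j\ne0$, two non-zero terms of the equation are comparable, so $|q_j|$ is comparable to one of boundedly many positive numbers. By continuity, $\max_I|q_j|\le C\min_I|q_j|$. Monotonicity now gives $\int_I|q'|\le C_1\int_I|q|$. On the other hand $|y'|\ge1$, so $|q'|\ge\sigma(DP(y))>C_0|q|/2$ on $I$. For $C_0=2C_1$ this is a contradiction, and the claim follows.

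Every bounded subset of $\R^d$ is a union of $N=N(d)$ sets of at most a tenth of its diameter. So a finite set $X_0$ with more than $K=N^{K_0}$ points has subsets $X_0\supset\dots\supset X_{K_0}$, each with at least two points, such that $\diam X_{i+1}\le\frac1{10}\diam X_i$. Take $x\in X_{K_0}$ and $y_i\in X_i$ with $|y_i-x|\ge\frac12\diam X_i$. Any two of these $K_0+1$ distances differ by a factor of at least $5$. By the claim, one of them is not in $\Xi_x$, which gives the required pair. \qed

\subsection{Proof of Lemma \ref{quantile}}
For $t<w(x)$, let $\ell(x,e,t)\in(0,\infty]$ be the length of the component of $\{w>t\}\cap(x+\R e)$ containing $x$. If $t\ge w_r(x)$, then $[x,x+re]\subset\{w>t\}$ for at most a quarter of the directions $e$. So $\ell(x,e,t)\le2r$ for at least half of them. With $de$ the probability measure on the sphere,
\[
\sum_r\frac{\mathbf 1\{w_r(x)\le t\}}r\le2\int\sum_{r\ge\ell(x,e,t)/2}\frac1r\,de\le8\int\frac{de}{\ell(x,e,t)} .
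\]
Integrate over $\{(x,t):t<w(x)\}$. The left side becomes the sum in the lemma. On a line with direction $e$, the integral of $1/\ell$ in $x$ is the number of bounded components of $\{w>t\}$. The integral of this number in $t$ is at most half the variation of $w$ along the line. \qed

\subsection{Proof of Lemma \ref{oned}}
Here constants depend on $d$ and $A$. Let $\eta<1/A$ be small. Let $N(t)$ be the number of solutions of $|\phi^{(d)}|=t$, so that $\int_0^\infty N=\|\phi^{(d+1)}\|_{L^1}$. For $\tau\in2^\Z$, let $n_\tau$ be the number of indices with $\tau\le J(s_j,r_j)<2\tau$. It suffices to show that
\[
n_\tau\le CN(t)\quad\text{for }\eta\tau/2\le t\le\eta\tau,
\]
and then to integrate in $t$ and sum over $\tau$.

Assume that $n_\tau>0$ and $N(t)<\infty$, and consider only the indices counted by $n_\tau$. Since $\max|\phi^{(d)}|\ge\tau/A>t$, we have $N(t)\ge1$. The solutions cut $\R$ into at most $2N(t)$ closed intervals. We show that each contains $s_j$ for boundedly many $j$.

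On an interval where $|\phi^{(d)}|\ge t$, Rolle's theorem leaves at most $d^2$ positions for $s_j$. Since $J(s,2r)\le J(s,r)/2$, each position determines $r_j$, and so carries at most $A$ indices.

On an interval where $|\phi^{(d)}|\le t$, each $s_j$ lies within $Ar_j$ of an endpoint. Suppose that $s_i$ and $s_j$ are attached to the same endpoint and $r_i\le r_j$. Then $|s_i-s_j|\le2Ar_j$, and Taylor's formula gives
\[
\tau\le J(s_j,r_j)\le C_1\big(J(s_i,r_j)+t\big)\le C_1(2r_i/r_j+\eta)\tau ,
\]
with $C_1$ independent of $\eta$. For $\eta\le1/(2C_1)$ we get $r_j\le4C_1r_i$. So boundedly many scales are attached to each endpoint, and each scale carries boundedly many indices. \qed

\subsection{Proof of Proposition \ref{sharp}}
If $q\ge2$ and $q>n/2$, the inequality follows from Theorem \ref{main}.

Take a smooth function supported in the interior of $M$ whose minimum is negative and is attained at a single non-degenerate point. Its eigenfunction expansion converges in $C^2$. So some normalized partial sum $f\in\E_\lambda$ has a minimum $m<0$ of the same kind. For a small $s_0<|m|$, the volume of $\{f<m+s\}$ is comparable to $s^{n/2}$ when $0<s\le s_0$. If $u$ is non-increasing and vanishes on $[m+s_0,\infty)$, it follows that
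\[
\Phi_u(f)\ge\int_m^\infty u\ge c\|u\circ f\|_{L^{n/2,1}},
\]
with $c$ depending on $f$. This is the last assertion of the proposition. Now let
\[
u(m+s)=\Big(\frac1{\max(s,\eps)}-\frac1{s_0}\Big)_+,\qquad\eps\to0 .
\]
Then $\Phi_u(f)\ge c\log(1/\eps)$, while $\|u\circ f\|_{L^{n/2}}\le C(\log(1/\eps))^{2/n}$. Since $f$ and $\lambda$ are fixed, the inequality fails for all $q\le n/2$.

Finally, let $f_j$ be orthonormal eigenfunctions with eigenvalues $\lambda_j$. By Weyl's law, for large $\lambda$ there is a point $x_0$ with $H^2:=\sum_{\lambda_j\le\lambda}f_j(x_0)^2\ge c\lambda^{n/2}$. The function $f=-H^{-1}\sum_{\lambda_j\le\lambda}f_j(x_0)f_j$ lies in $\E_\lambda$, and $f(x_0)=-H$. Let $0\le u\le1$ equal $1$ for $t\le-H/2$ and $0$ for $t\ge-H/4$. Then $\Phi_u(f)\ge H/2$, and $\|u\circ f\|_{L^q}\le(4/H)^{2/q}$ by Chebyshev's inequality. The inequality of the proposition would give $H^{1+2/q}\le C\lambda^{n/2}$ for all large $\lambda$, which forces $q\ge2$. \qed

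\end{document}
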